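\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,natbib,algorithm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}{Example}
\newtheorem{asmp}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\cov}{\mathrm{Cov}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bm}{\boldsymbol}

\begin{document}

\title{\large\bf No Variance Reduction without Prediction: A complete class theorem for post-prediction inference}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Prediction-powered methods turn an accurate predictor into a precise estimate. We prove the converse for bounded estimating functions and noisy labels. Any estimator or valid confidence bound based on $n$ labels can be converted into a learner that uses $O(n)$ labels and whose predictor delivers the same variance, up to an arbitrarily small additive error. One learner works at all distributions simultaneously, and no constant depends on the covariate space. Hence prediction-powered estimators form a complete class, up to a constant factor in sample size, and over any class of distributions the minimax variance is determined by the minimax prediction error. For full efficiency the factor tends to one: the semiparametric bound is attainable uniformly at the sample size at which the regression function becomes consistently learnable, and no earlier.
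\end{abstract}

\section{Introduction}

Outcomes are often expensive to measure while covariates are cheap, and it has become routine to fill the gap with machine learning predictions. Many methods now turn a good predictor into a short confidence interval that stays valid when the predictor is wrong. This article asks whether prediction is the only possible source of such a gain. Could a method of some other kind do better in problems where the outcome is too hard to predict?

Let $Z=(X,Y)\sim P$ take values in an arbitrary measurable space $\mathcal X\times\mathcal Y$. We observe $n$ labeled points $Z_1,\dots,Z_n$ from $P$ and, independently, $N$ unlabeled points $X_1',\dots,X_N'$ from $P_X$. Pre-trained models, in any number, are fixed functions of $X$ that every procedure may use. The target is $\theta(P)=\E_P\{s(Z)\}$ for a known function $s$ with values in $[0,1]$. General estimating equations are treated in Subsection~\ref{sec:ext}. Put $\eta=N/(n+N)$ and $m_P(x)=\E_P\{s(Z)\mid X=x\}$. A predictor $\mu:\mathcal X\to[0,1]$ gives the unbiased estimator
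\begin{equation}\label{eq:ppi}
\hat\theta_\mu=\frac1n\sum_{i=1}^n\{s(Z_i)-\eta\mu(X_i)\}+\frac1N\sum_{j=1}^N\eta\mu(X_j').
\end{equation}
Its variance, multiplied by $n$, is at most
\begin{equation}\label{eq:V}
V_P(\mu)=(1-\eta)\var_P(s)+\eta\,\E_P(s-\mu)^2=V_P^*+\eta\|\mu-m_P\|_P^2,
\end{equation}
where $V_P^*=\var_P(s)-\eta\var_P(m_P)$ is the semiparametric efficiency bound.

Estimators of this form appear in missing data theory \citep{rrz}, semi-supervised inference \citep{zbc,zb} and prediction-powered inference \citep{ppi,ppipp,zc}. The Prediction De-Correlated (PDC) estimator of \citet{pdc} fits a least squares coefficient to $\mu$. Its asymptotic variance is at most \eqref{eq:V} and never exceeds that of the supervised estimator. Those authors leave open how best to combine several models. Later work shows that $V_P^*$ is attained when $m_P$ is estimated consistently \citep{xws,jlz,lk}. That theory fixes $P$ and lets $n$ grow, so it is silent when $m_P$ cannot be learned from the labels at hand, which is the situation these methods were designed for. The exact finite-sample results of \citet{mani} concern particular estimators. Lower bounds for all estimators are known for unrestricted regression functions \citep{rr} and, up to constant factors, for more structured classes \citep{mwb}. But the whole range between $V_P^*$ and $\var_P(s)$ is typically a constant factor, so a sharp constant is needed to say what can be gained.

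\subsection{Our contributions}

We show that, under a noise condition on the labels, reducing variance and predicting are the same problem.
\begin{itemize}
\item Every estimator can be converted into a learner whose predictor $\hat\mu$ has $\E V_P(\hat\mu)$ no larger than the local risk of the estimator plus $\eps$, at every $P$ at once (Theorem~\ref{thm:est}). The learner needs only a constant multiple of the data. The same holds for every valid confidence bound (Theorem~\ref{thm:ci}). Both results are non-asymptotic, have leading constant one, and assume no regularity of the procedure.
\item Over any class of distributions, the minimax excess variance is therefore $\eta$ times the minimax prediction error, up to $\eps$ and a constant factor in sample size (Corollary~\ref{cor:minimax}). In this sense the best way to combine predictive models is to combine them for squared error and then apply \eqref{eq:ppi} or PDC. In general the factor cannot be removed (Proposition~\ref{prop:noise}).
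\item For attaining $V_P^*$ itself, the factor is arbitrarily close to one (Theorem~\ref{thm:sharp}). As an application, we determine how many predictive models can be combined efficiently, and when no method improves uniformly on the sample mean (Corollary~\ref{cor:sparse}).
\end{itemize}

\subsection{Organization and notation}

Section~\ref{sec:method} constructs the learner, Section~\ref{sec:theory} states the results, Section~\ref{sec:app} gives two applications, and Section~\ref{sec:disc} discusses limitations. The proofs are in the Appendix.

We write $Qh=\int h\,dQ$, $\|h\|_Q^2=Qh^2$ and $\tau=n/N$. The projection of $x$ onto $[a,b]$ is $[x]_a^b$. For a statistic, $\E_Q$ means that both samples are generated from $Q$. The standard normal distribution function is $\Phi$, and $z_{1-\alpha}=\Phi^{-1}(1-\alpha)$. The letter $C$ denotes an absolute constant that may change between occurrences. An \emph{$a$-learner} is a possibly randomized rule that maps $\lceil an\rceil$ labeled and $\lceil aN\rceil$ unlabeled points to a predictor $\hat\mu:\mathcal X\to[0,1]$.

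\section{Methodology}\label{sec:method}

\subsection{Local risk and label noise}

A constant estimator can have zero risk at one distribution, so we measure risk over a contiguous neighborhood, as in \citet{hajek}. Define
\begin{gather*}
\cN_B(P)=\Big\{Q:\ \Big|\frac{dQ}{dP}-1\Big|\le\frac B{\sqrt n},\quad\Big|\frac{dQ_X}{dP_X}-1\Big|\le\frac B{\sqrt N}\Big\},\\
r_B(\hat\theta,P)=\sup_{Q\in\cN_B(P)}n\,\E_Q\{\hat\theta-\theta(Q)\}^2 .
\end{gather*}

\begin{asmp}\label{as:noise}
For some $\kappa\in(0,1/2]$ we have $N\ge\kappa n$, and there is a known Markov kernel $\nu$ such that $P(dy\mid x)=p(y\mid x)\nu(dy\mid x)$ with $\kappa\le p\le1/\kappa$.
\end{asmp}

The assumption is in force throughout, and $\cP_\kappa$ denotes the set of such $P$. It places no restriction on $P_X$ or on how $p$ varies with $x$.

\begin{exmp}[Categorical outcomes]
If $\mathcal Y$ is finite and $\nu$ is uniform, it suffices that every label have conditional probability at least $\kappa$.
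\end{exmp}

\begin{exmp}[Continuous outcomes]
If $\mathcal Y=[0,1]$ and $\nu$ is Lebesgue measure, the conditional density must be bounded away from zero and infinity.
\end{exmp}

\subsection{From a statistic to a predictor}

Let $\phi$ be a statistic with values in $[0,1]$, such as a test or a truncated estimator. We average $\phi$ over its own randomization and over permutations within each sample. With $g(Q)=\E_Q\phi$, its first-order projections are
\begin{equation}\label{eq:uv}
u(z)=\sqrt n\,\{\E_Q(\phi\mid Z_1=z)-g(Q)\},\qquad v(x)=\frac N{\sqrt n}\{\E_Q(\phi\mid X_1'=x)-g(Q)\}.
\end{equation}
The construction is motivated as follows. If $\phi$ were an increasing affine function of \eqref{eq:ppi}, then $u-\lambda s$ would depend only on $x$ for some $\lambda>0$, and it would reveal the predictor. In general $u-\lambda s$ also depends on $y$. In that case, moving a few labels toward larger values of $u-\lambda s$ raises the mean of $\phi$ faster than the change in $\theta$ warrants. A procedure that tracks $\theta$ can tolerate only boundedly many such moves. So the moves should soon lead to a nearby distribution at which $u$ does reveal a predictor.

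Two facts let a learner follow this path. First, each move can be simulated from data drawn from $P$. Second, $u$ can be estimated from $O(n)$ observations. Given $n'\ge n$ labeled and $N'\ge N$ unlabeled points from $Q$, let
\begin{equation}\label{eq:sub}
\hat\phi(z)=\sqrt n\binom{n'}{n-1}^{-1}\binom{N'}{N}^{-1}\sum_{|I|=n-1}\ \sum_{|J|=N}\phi(z,Z_I;X_J').
\end{equation}
Up to an additive constant, $\hat\phi$ estimates $u$ with mean squared error $O(n/n'+N/N')$, whatever $\phi$ is (Lemma~\ref{lem:sub}).

Fix $H\ge1/\kappa$ and a large absolute constant $C_1$, and set
\[
\gamma=H^{-C_1},\quad T=\lceil2H^3/\gamma\rceil+1,\quad\rho=\gamma^2/(HT),\quad n'=\lceil n/\rho\rceil,\quad N'=\lceil N/\rho\rceil.
\]
A \emph{state} is a finite sequence of pairs $(f_i,G_i)$, where $f_i:\mathcal X\to[0,1]$ and $G_i:\mathcal X\times\mathcal Y\to\mathbb R$. It processes an observation in two steps.
\begin{itemize}
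\item The observation is kept with probability $\prod_i\{1-\gamma\tau f_i(X)/\sqrt n\}$.
\item If it is labeled, then for $i=1,2,\dots$ in turn, with probability $16H^3\gamma/\sqrt n$, we draw $Y'\sim\nu(\cdot\mid X)$ and replace $Y$ by $Y'$ if $G_i(X,Y')>G_i(X,Y)$.
\end{itemize}
A state thus turns samples from $P$ and $P_X$ into samples from some $Q$ and its marginal $Q_X$.

\begin{algorithm}[h]
\caption{Extract a list of candidate functions from $\phi$}\label{alg}
\textbf{Input:} $\phi$, and $T$ independent batches of $4n'$ labeled and $4N'$ unlabeled points.

Start with the empty state and the list $\mathcal F=\{0\}$. For $j=1,\dots,T$ and each state of length $j-1$:
\begin{enumerate}
\item Process batch $j$ and retain the first $n'$ labeled and $N'$ unlabeled outputs. If there are too few, discard the state.
\item Compute $\hat\phi$ in \eqref{eq:sub} from these outputs.
\item For each $\lambda\in\gamma\mathbb Z\cap(0,H^2+1]$ and $c\in\gamma\mathbb Z\cap[0,\sqrt n]$, put
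\[
G=\hat\phi-c-\lambda s,\qquad f(x)=\Big[-\frac1\lambda\int G(x,y)\,\nu(dy\mid x)\Big]_0^1 .
\]
Add $f$ to $\mathcal F$, and create a state of length $j$ by appending $(f,G)$.
\end{enumerate}
\textbf{Output:} the list $\mathcal F$.
\end{algorithm}

The learner runs Algorithm~\ref{alg}, on the same batches, for a family of at most $n^2$ statistics derived from the given procedure. It pools the lists and forms the candidates
\begin{equation}\label{eq:cand}
[f/\eta+c]_0^1,\qquad f\in\mathcal F,\quad c\in n^{-1}\mathbb Z\cap[-1/\eta,1].
\end{equation}
It returns the candidate $\hat\mu$ with the smallest squared error for $s$ on $n$ further labeled points.

\begin{remark}
The ingredients have precedents. Formula \eqref{eq:sub} is close to the infinitesimal jackknife for bagged statistics \citep{efron}, and its analysis uses the decomposition of \citet{hoeffding}. Improving a bounded potential until no progress is possible is the standard argument in boosting; see \citet{ttv}. Reductions from refutation to learning, with polynomial overhead, are due to \citet{vadhan} and \citet{kl}. Here the overhead must be a constant factor, and the constant in the variance must be preserved.
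\end{remark}

\section{Theoretical results}\label{sec:theory}

\subsection{Every procedure yields a learner}

\begin{thm}\label{thm:est}
For $\eps\in(0,1/2]$ there is $K\le(\kappa\eps)^{-C}$ such that the following holds for all $n\ge(\kappa\eps)^{-C}$. For every estimator $\hat\theta$ there is a $K$-learner with
\[
\E_PV_P(\hat\mu)\le r_K(\hat\theta,P)+\eps\qquad\text{for all }P\in\cP_\kappa .
\]
\end{thm}

The order of quantifiers is essential: the learner depends on $\hat\theta$ but not on $P$. The theorem reads like the local asymptotic minimax theorem, with the unknown $m_P$ in $V_P^*=V_P(m_P)$ replaced by a predictor that has been learned.

For confidence bounds, we assume short intervals only at $P$ itself. Recall that the lower Wald bound of an asymptotically normal estimator with variance $w^2/n$ exceeds $\theta-\delta/\sqrt n$ with limiting probability $\Phi(\delta/w-z_{1-\alpha})$.

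\begin{thm}\label{thm:ci}
For $\eps,\alpha\in(0,1/2]$ there is $K\le(\kappa\eps\alpha)^{-C}$ such that the following holds for all $n\ge(\kappa\eps\alpha)^{-C}$. For every statistic $L$ there is a $K$-learner with this property. Let $P\in\cP_\kappa$, and suppose that $\Pr_Q\{L>\theta(Q)\}\le\alpha$ for all $Q\in\cN_K(P)$. If
\begin{equation}\label{eq:power}
\Pr\nolimits_P\{L>\theta(P)-\delta/\sqrt n\}\ge\Phi(\delta/w-z_{1-\alpha})+\eps
\end{equation}
for some $\delta\ge0$ and $w>0$, then $\E_PV_P(\hat\mu)\le w^2+\eps$.
\end{thm}

In words, a valid bound can be more accurate than a Wald bound of variance $w^2/n$ only where a predictor delivering that variance can be learned. The theorem applies to each end of a two-sided interval.

The matching upper bound comes from sample splitting.

\begin{prop}\label{prop:split}
Let $B\ge1$, $\eps\in(0,1/2]$, $a=\eps^2/(CB^2)$ and $n\ge1/(\kappa a)$. Train any $a$-learner on part of the data and compute \eqref{eq:ppi} from the rest. The resulting estimator satisfies $r_B(\hat\theta,P)\le\E_PV_P(\hat\mu)+\eps$ for all $P$.
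\end{prop}

Apply Proposition~\ref{prop:split} to the learner of Theorem~\ref{thm:est}, with both sample sizes multiplied by $\lceil K/a\rceil$. This gives the complete class statement. For any estimator there is a prediction-powered estimator whose local risk, normalized by its own sample size, is at most $2\eps$ larger at every $P\in\cP_\kappa$.

For a class $\cP\subset\cP_\kappa$, define the minimax excess variance and the minimax prediction error by
\[
\Delta_B(\cP)=\inf_{\hat\theta}\sup_{P\in\cP}\{r_B(\hat\theta,P)-V_P^*\},\qquad
\cR_a(\cP)=\inf_{a\text{-learners}}\ \sup_{P\in\cP}\E_P\|\hat\mu-m_P\|_P^2 .
\]

\begin{coro}\label{cor:minimax}
Let $K$ be as in Theorem~\ref{thm:est}, let $B\ge K$, and let $a$ be as in Proposition~\ref{prop:split}. If $n$ meets the conditions of both results, then every class $\cP\subset\cP_\kappa$ satisfies
\[
\eta\,\cR_K(\cP)-\eps\ \le\ \Delta_B(\cP)\ \le\ \eta\,\cR_a(\cP)+\eps .
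\]
\end{coro}

\subsection{The exact threshold for efficiency}

Now fix $\kappa$ and let the spaces, $s$, $\nu$, $N$ and the class $\cP_n\subset\cP_\kappa$ vary with $n$. We say that $(\cP_n)$ \emph{admits efficient estimation} if some sequence $\hat\theta_n$ satisfies
\[
\limsup_{n\to\infty}\ \sup_{P\in\cP_n}\{r_B(\hat\theta_n,P)-V_P^*\}\le0\qquad\text{for every }B.
\]

\begin{thm}\label{thm:sharp}
\textup{(a)} If $\cR_a(\cP_n)\to0$ for some $a<1$, then $(\cP_n)$ admits efficient estimation.

\textup{(b)} If $(\cP_n)$ admits efficient estimation, then $\cR_a(\cP_n)\to0$ for every $a>1$.
\end{thm}

Part (a) is the familiar guarantee for cross-fitting \citep{wager,zb,lk}. Part (b) shows that its consistency condition is necessary, apart from an arbitrarily small fraction of the sample.

\subsection{Relationship with semiparametric literature}

The closest precursor is \citet{klaassen}, who proved that the influence function of a locally asymptotically linear estimator can be estimated consistently. That result is qualitative and concerns a fixed model. Theorem~\ref{thm:sharp}(b) is a uniform version for the present problem that compares the two sample sizes. Theorems~\ref{thm:est} and~\ref{thm:ci} do not assume asymptotic linearity, and they cover procedures that are only partly efficient.

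For off-policy functionals, \citet{mwb} show that an extra term enters the local minimax risk when the sample is small relative to the complexity of the regression class. They note that their lower bounds are not sharp in the constant. In the semi-supervised problem, Corollary~\ref{cor:minimax} identifies the extra term, with its constant, for every subclass of $\cP_\kappa$. \citet{spiess} represents exactly unbiased treatment effect estimators as leave-out regression adjustments. Our results require no unbiasedness and bound the error of the extracted predictor.

Structure-agnostic lower bounds \citep{bkw,gu} take the quality of a black-box fit as given and consider the least favorable model consistent with it. Ours apply at each distribution, so they also constrain methods that exploit special structure. \citet{kania} study optimal use of predictions in a different problem, signal detection in the Gaussian sequence model.

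\subsection{Extension: general estimating equations}\label{sec:ext}

Let $\theta(\cdot)$ now be any functional with values in $[0,1]$, and let $\cP_n\subset\cP_\kappa$.

\begin{asmp}\label{as:smooth}
Each $P\in\cP_n$ has an influence function $s_P$, taken with values in $[0,1]$, such that the following hold uniformly over $\cP_n$.
(a) For every $B$, $\sup_{Q\in\cN_B(P)}\sqrt n\,|\theta(Q)-\theta(P)-(Q-P)s_P|\to0$.
(b) Some $[0,1]$-valued function $\hat s$ computed from $n$ labeled points satisfies $\E_P(P|\hat s-s_P|)\to0$.
\end{asmp}

The setting of \citet{pdc} is the main example. There $\theta^*$ solves $\E\{\bm s(Z,\theta)\}=0$ in a compact set, and the target is $\bm c^\top\theta^*$. Up to an affine rescaling, $s_P=-\bm c^\top\bm J^{-1}\bm s(\cdot,\theta^*)$, where $\bm J$ is the Jacobian. Assumption~\ref{as:smooth} follows by Taylor expansion if the root is interior and well separated, and $\bm s$, its first two derivatives and $\bm J^{-1}$ are uniformly bounded.

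\begin{thm}\label{thm:ee}
Under Assumptions~\ref{as:noise} and~\ref{as:smooth}, Theorems~\ref{thm:est} and~\ref{thm:ci} hold over $\cP_n$ for all large $n$, with $s_P$ in place of $s$ in \eqref{eq:V}.
\end{thm}

The PDC estimator that uses $\mu$ as its predictive estimating function has asymptotic variance $\var(s_P)-\eta\cov^2(s_P,\mu)/\var(\mu)\le V_P(\mu)$ for this target. So PDC with a suitably learned predictor matches the lower bound.

\section{Applications}\label{sec:app}

\subsection{Many predictive models}

Let $X\sim N(0,\bm I_p)$ collect the standardized scores of $p$ models, let $Y\in\{0,1\}$, and let $s(Z)=Y$. Let $\cP_n$ consist of the distributions with
\[
m_{\bm b}(x)=\tfrac14+\tfrac12\Phi(\bm b^\top x),\qquad\|\bm b\|_2\le1,\quad\|\bm b\|_0\le k .
\]
Here $1\le k\le p$ may depend on $n$, and we put $D=k\log(ep/k)$. The supervised variance is $1/4$, and $V_P^*=1/4-\eta/48$ when $\|\bm b\|_2=1$.

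\begin{coro}\label{cor:sparse}
\textup{(a)} $(\cP_n)$ admits efficient estimation if and only if $D/n\to0$.

\textup{(b)} If $D/n\to\infty$, then
\[
\lim_{B\to\infty}\liminf_{n\to\infty}\ \inf_{\hat\theta}\sup_{P\in\cP_n,\ \|\bm b\|_2=1}r_B(\hat\theta,P)=\frac14 .
\]
\end{coro}

Thus efficient use of one unknown model among $p$ is possible exactly when $\log p=o(n)$. Efficient use of an arbitrary combination is possible exactly when $p=o(n)$. Well beyond these thresholds, the entire gain promised by the efficiency bound is lost.

\subsection{The role of label noise}

The sample size factor in Theorem~\ref{thm:est} must grow as the noise vanishes. With little noise, a few coincidences in the sample can certify a mean without revealing most of the labels.

\begin{prop}\label{prop:noise}
Let $\kappa\le1/32$ and $N\ge n^2$. There are classes $\cP_n\subset\cP_\kappa$ with binary labels, and estimators $\hat\theta_n$, such that $\sup_{P\in\cP_n}r_B(\hat\theta_n,P)\le3/32+o(1)$ for every $B$, while every $(128\kappa)^{-1}$-learner has $\sup_{P\in\cP_n}\E_PV_P(\hat\mu)\ge3/16-o(1)$.
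\end{prop}

\section{Discussion}\label{sec:disc}

With noisy labels, any variance reduction from unlabeled data or pre-trained models can be reproduced by learning a predictor from a comparable amount of data. Lower bounds for prediction therefore become lower bounds for inference, and a search for better procedures can concentrate on the predictor.

Several questions remain. Algorithm~\ref{alg} is a proof device, not a practical learner. We have not determined the best dependence of $K$ on $\kappa$ and $\eps$, and the additive error $\eps$ hides second-order terms. Unbounded estimating functions and unbounded density ratios, including Gaussian errors, are not covered. Finally, the results concern one scalar target at a time, and joint inference on a target of growing dimension may behave differently.

\appendix
\section*{Appendix}

For $f:\mathcal X\to[0,1]$, put
\[
S_f=\frac1{\sqrt n}\sum_{i=1}^n(s-f)(Z_i)+\frac{\sqrt n}N\sum_{j=1}^Nf(X_j'),\qquad W_Q(f)=\var_Q(S_f).
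\]
Since $\eta(1+\tau)=1$, we have
\begin{equation}\label{eq:W}
W_Q(f)=\var_Q(s-f)+\tau\var_Q(f)=(1-\eta)\var_Q(s)+\eta\var_Q(s-f/\eta)\le2/\kappa .
\end{equation}
A variance is the minimum over constants of a second moment. Hence, for $Q\in\cN_B(P)$,
\begin{equation}\label{eq:Wcomp}
(1-B/\sqrt n)W_P(f)\le W_Q(f)\le(1+B/\sqrt n)W_P(f).
\end{equation}
The functions in \eqref{eq:uv} have mean zero, and by orthogonality they satisfy
\begin{equation}\label{eq:bessel}
\|u\|_Q^2+\tau\|v\|_Q^2\le\var_Q(\phi),\qquad\cov_Q(\phi,S_f)=Q\{u(s-f)\}+\tau Q(vf).
\end{equation}
We first prove three lemmas.

\begin{lem}\label{lem:exp}
Let $\phi\in[0,1]$ and $Q'\in\cN_a(Q)$ with $a\le1/2$. Write $dQ'/dQ=1+h/\sqrt n$ and $\bar h=\E_Q(h\mid X)$. Then
\[
|g(Q')-g(Q)-Q(uh)-Q(v\bar h)|\le2a^2,\qquad|g(Q')-g(Q)|\le2a .
\]
\end{lem}

\begin{proof}
The likelihood ratio of the data is $\Lambda=\prod_i(1+\xi_i)$, where the $\xi_i$ are the independent centered variables $h(Z_i)/\sqrt n$ and $\bar h(X_j')/\sqrt n$. Their total variance $\sigma^2$ is at most $2a^2\le1$. By orthogonality,
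$\E_Q(\Lambda-1-\sum\xi_i)^2\le e^{\sigma^2}-1-\sigma^2\le\sigma^4$.
Also $\E_Q(\phi\sum\xi_i)=Q(uh)+Q(v\bar h)$, and this is at most $\sigma/2\le a$ in absolute value.
\end{proof}

\begin{lem}\label{lem:sub}
Let $\phi$ be square integrable and symmetric within each sample. Let $n'\ge n/\rho$ and $N'\ge N/\rho$ for some $\rho\in(0,1)$. Then
\[
\E_Q\|\hat\phi-Q\hat\phi-u\|_Q^2\le\var_Q(\phi)\,\sup_{k\ge2}k\rho^{k-1}.
\]
The supremum is at most $1/(1-\rho)$, and it equals $2\rho$ if $\rho\le1/2$.
\end{lem}

\begin{proof}
Let $\phi_{kl}$ be the completely degenerate Hoeffding component of $\phi$ with $k$ labeled and $l$ unlabeled arguments, and let $\sigma_{kl}^2$ be its second moment. Then $\var_Q(\phi)=\sum_{(k,l)\ne(0,0)}\binom nk\binom Nl\sigma_{kl}^2$. Centering removes from \eqref{eq:sub} all components that do not involve $z$, leaving
\[
\hat\phi(z)-Q\hat\phi=\sqrt n\sum_{k\ge1,\,l\ge0}\frac{\binom{n-1}{k-1}\binom Nl}{\binom{n'}{k-1}\binom{N'}l}\sum_{|I|=k-1,\ |J|=l}\phi_{kl}(z,Z_I;X_J').
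\]
The term $(k,l)=(1,0)$ is $u(z)$, and all summands are orthogonal. The fraction is at most $\rho^{k-1+l}$, and $n\binom{n-1}{k-1}=k\binom nk$. The mean squared error is therefore at most
\[
\sum_{k\ge1,\ (k,l)\ne(1,0)}k\rho^{k-1+l}\binom nk\binom Nl\sigma_{kl}^2 .
\]
Each coefficient $k\rho^{k-1+l}$ here is at most the stated supremum. Finally, $k\rho^{k-1}\le\sum_{j<k}\rho^j$.
\end{proof}

Let $I(g)=\Phi'\{\Phi^{-1}(g)\}$. By concavity, $I(g)\ge\min(g,1-g)/2$. The next lemma is an approximate Neyman--Pearson bound.

\begin{lem}\label{lem:np}
If a statistic $\phi\in[0,1]$ has mean $g\in(0,1)$ under $Q$, then
$\cov_Q(\phi,S_f)\le I(g)\sqrt{W_Q(f)}+1/(\kappa\sqrt n)$.
\end{lem}

\begin{proof}
Write $S=S_f-\E_QS_f$ and $W=W_Q(f)$, and assume $W>0$. The variable $S$ is a sum of independent centered terms $\xi_i$ with $|\xi_i|\le1/(\kappa\sqrt n)$. By the mean central limit theorem \citep{goldstein}, its $L_1$-Wasserstein distance from $N(0,W)$ is at most $\sum\E|\xi_i|^3/W\le1/(\kappa\sqrt n)$. For any $c$ we have $\E(\phi S)\le\E(S-c)_++cg$. Take $c=\sqrt W\,\Phi^{-1}(1-g)$. With $N(0,W)$ in place of $S$, the right side equals $I(g)\sqrt W$.
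\end{proof}

We now analyze Algorithm~\ref{alg}. Fix $P$ and $\phi\in[0,1]$, and put $d(Q)=\sqrt n\,(Qs-Ps)$. Let $F:[0,1]\times\mathbb R\to\mathbb R$ have an $H$-Lipschitz gradient, and put $\Psi(Q)=F\{g(Q),d(Q)\}$. We call $F$ a \emph{potential} if every $Q\in\cN_K(P)$ with $\Psi(Q)\ge\Psi(P)$ satisfies
\[
\Psi(Q)\le\Psi(P)+H,\qquad\partial_1F\in[1/H,H],\qquad-\partial_2F\in[1/H,H].
\]
The derivatives are evaluated at $(g(Q),d(Q))$. For such $Q$, let $\lambda_Q=-\partial_2F/\partial_1F$.

\begin{prop}\label{prop:walk}
There is $K\le H^C$ such that, for $n\ge H^C$, Algorithm~\ref{alg} uses at most $Kn$ labeled and $KN$ unlabeled points, and $|\mathcal F|\le n^K$. For every $P\in\cP_\kappa$ and every potential $F$, with probability at least $1-1/H$ there exist $f\in\mathcal F$ and $Q\in\cN_K(P)$ such that $\Psi(Q)\ge\Psi(P)$ and
\begin{equation}\label{eq:stop}
\lambda_QW_Q(f)\le\cov_Q(\phi,S_f)+1/H .
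\end{equation}
\end{prop}

\begin{proof}
Write $A=16H^3$. We use $O_H(x)$ for a quantity bounded by $H^{C_0}x$, where the absolute constant $C_0$ does not depend on $C_1$. We first choose $C_1$ large, and then take $n$ larger than a sufficiently high power of $H$. Note that $\tau\le H$.

\emph{Step 1: one move.} Suppose that a state generates a distribution $Q$ whose conditional density $q$ with respect to $\nu$ lies in $[\kappa/2,2/\kappa]$. Append any pair $(f,G)$. The new distribution $Q'$ satisfies
\[
\frac{dQ'}{dQ}=\Big(1+\frac{h_1}{\sqrt n}\Big)\Big(1+\frac{A\gamma h_2}{\sqrt n}\Big),\qquad h_1=-\frac{\gamma\tau(f-Qf)}{1-\gamma\tau Qf/\sqrt n},
\]
where, suppressing $x$,
\[
h_2(y)=\frac1{q(y)}\int1\{G(y)>G(y')\}\,q(y')\,\nu(dy')-\int1\{G(y')>G(y)\}\,\nu(dy').
\]
We have $|h_2|\le2/\kappa$, $\E_Q(h_2\mid X)=0$ and $|h_1|/\sqrt n\le2\gamma\sqrt{H/N}$. Hence $Q'\in\cN_a(Q)$ for some $a=O_H(\gamma)$ that does not depend on the state.

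By induction, every state of length at most $T$ generates a distribution in $\cN_{2Ta}(P)$. For large $n$ its conditional density is within a factor two of $p$, so the supposition above holds throughout. Each state has at most $n$ successors. The claims about sample size and $|\mathcal F|$ therefore hold with
\[
K=\max\{\lceil2Ta\rceil,\ 4T\lceil1/\rho\rceil,\ T+1\}\le H^C .
\]

\emph{Step 2: the gain from an accurate move.} Suppose that $(f,G)$ is produced by the algorithm from some $(\lambda,c)$ such that $\hat u=\hat\phi-c$ satisfies $\|\hat u-u\|_Q\le2\gamma$. We claim that
\begin{equation}\label{eq:gain}
g(Q')-g(Q)-\lambda\{d(Q')-d(Q)\}\ge\gamma\{\lambda W_Q(f)-\cov_Q(\phi,S_f)\}-O_H(\gamma^2).
\end{equation}
Apply Lemma~\ref{lem:exp} with $h=h_1+A\gamma h_2+A\gamma h_1h_2/\sqrt n$ and $\bar h=h_1$, and note that $d(Q')-d(Q)=Q(sh)$. By \eqref{eq:bessel}, $\|u\|_Q\le1/2$ and $\tau\|v\|_Q\le\sqrt H/2$. So the product term in $h$ and the denominator of $h_1$ contribute only $O_H(\gamma^2)$. The left side of \eqref{eq:gain} thus equals
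\begin{equation}\label{eq:three}
\gamma\big[A\,Q\{(u-\lambda s)h_2\}-\tau\cov_Q(u-\lambda s,f)-\tau Q(vf)\big]+O_H(\gamma^2).
\end{equation}
Let $\bar G(x)=\int G(x,y)\nu(dy\mid x)$, $\tilde f=-\bar G/\lambda$ and $\mathcal E=Q|G-\bar G|$. Then $f=[\tilde f]_0^1$, and since $G=\hat u-\lambda s$,
\begin{equation}\label{eq:resid}
u=\lambda(s-\tilde f)+e,\qquad Q|e|\le\mathcal E+2\gamma .
\end{equation}
We bound the three terms in \eqref{eq:three} in turn.

For the first term, fix $x$. The definition of $h_2$, symmetry in $(y,y')$ and Jensen's inequality give
\begin{align*}
\int Gh_2\,q\,d\nu&=\iint\{G(y')-G(y)\}_+\,q(y)\,\nu(dy)\,\nu(dy')\\
&\ge\frac\kappa4\iint|G(y')-G(y)|\,\nu(dy)\,\nu(dy')\ \ge\ \frac{\kappa^2}8\int|G-\bar G|\,q\,d\nu .
\end{align*}
Since $u-\lambda s=G+(u-\hat u)$ and $A\kappa^2/8\ge2H\ge1+\tau$, we obtain
\[
A\,Q\{(u-\lambda s)h_2\}\ge(1+\tau)\mathcal E-O_H(\gamma).
\]
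For the second term, both $f$ and $\tilde f-f$ are nondecreasing functions of $\tilde f$, so $\cov_Q(\tilde f,f)\ge\var_Q(f)$. By \eqref{eq:resid},
\[
-\tau\cov_Q(u-\lambda s,f)\ge\tau\lambda\var_Q(f)-\tau(\mathcal E+2\gamma).
\]
For the third term, $(s-\tilde f)(s-f)\ge(s-f)^2$ pointwise, because $s\in[0,1]$. By \eqref{eq:bessel} and \eqref{eq:resid},
\[
-\tau Q(vf)=Q\{u(s-f)\}-\cov_Q(\phi,S_f)\ge\lambda\var_Q(s-f)-\cov_Q(\phi,S_f)-(\mathcal E+2\gamma).
\]
When the three bounds are added, the terms in $\mathcal E$ cancel, and \eqref{eq:gain} follows.

\emph{Step 3: a good branch.} We follow one branch of the algorithm, starting from $Q=P$. Suppose that the current state has length $j-1$ and satisfies $\Psi(Q)\ge\Psi(P)$. It is determined by earlier batches and earlier randomization, so batch $j$ is independent of it.

Each point is kept with probability at least $1/2$. By Hoeffding's inequality, the state is discarded with probability at most $e^{-n'/2}+e^{-N'/2}\le1/(2HT)$. Given that it is not discarded, the retained points are independent samples from $Q$ and $Q_X$. Lemma~\ref{lem:sub} and Markov's inequality then give $\|\hat\phi-Q\hat\phi-u\|_Q\le\gamma$, except with probability $\rho/(2\gamma^2)=1/(2HT)$.

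Outside these two events, choose the successor with $|c-Q\hat\phi|\le\gamma$ and $\lambda_Q\le\lambda\le\lambda_Q+\gamma$. If its function $f$ satisfies \eqref{eq:stop} at $Q$, we stop. Otherwise, the increments of $g$ and $d$ are $O_H(\gamma)$, so Taylor's formula and \eqref{eq:gain} give
\begin{align*}
\Psi(Q')-\Psi(Q)&\ge\partial_1F\cdot\big[g(Q')-g(Q)-\lambda\{d(Q')-d(Q)\}\big]-O_H(\gamma^2)\\
&\ge\frac\gamma{H^2}-O_H(\gamma^2)\ \ge\ \frac\gamma{2H^2}.
\end{align*}
This cannot happen $T$ times, since $\Psi$ would then exceed $\Psi(P)+H$. The total probability of the exceptional events is at most $1/H$.
\end{proof}

The final selection step costs little.

\begin{lem}\label{lem:select}
Let $n\ge H^C$, and let the pooled list have at most $n^{K+2}$ members. Suppose that, with probability at least $1-1/H$, some member $f$ and some $Q\in\cN_K(P)$ satisfy $W_Q(f)\le t$. Then $\E_PV_P(\hat\mu)\le t+2/H$.
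\end{lem}

\begin{proof}
Choose $c$ in \eqref{eq:cand} within $1/n$ of $P(s-f/\eta)$. Projection onto $[0,1]$ does not increase the squared error. By \eqref{eq:W} and \eqref{eq:Wcomp}, this candidate has
\[
V_P\le W_P(f)+n^{-2}\le t+CK/(\kappa\sqrt n).
\]
There are at most $n^{K+4}$ candidates. By Hoeffding's maximal inequality, selection increases the expected value of $V_P$ by at most $C\sqrt{K\log(n)/n}$. On the exceptional event we use $V_P\le1$.
\end{proof}

In the next two proofs it suffices to obtain the error $C\eps$ in place of $\eps$. Each proof fixes a small constant $\beta$, then $H$, and then takes $n\ge H^C$, so that in particular $n^{-1/2}\le\beta/2$. The selection step increases $K$ by one. We use only two properties of the target: it lies in $[0,1]$, and
\begin{equation}\label{eq:lin}
|\sqrt n\,\{\theta(Q)-\theta(P)\}-d(Q)|\le\beta/2\qquad\text{for all }Q\in\cN_K(P).
\end{equation}
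For $\theta(P)=Ps$, the left side is zero.

\begin{proof}[Proof of Theorem~\ref{thm:est}]
Let $\beta=(\kappa\eps)^2/32$, $M=8/\beta$ and $H=2M/\eps$. The learner uses the statistics
\[
\phi_t=\frac{M+U_t}{2M},\qquad U_t=[\sqrt n(\hat\theta-t)]_{-M}^M,\qquad t\in n^{-1}\mathbb Z\cap[0,1].
\]
Fix $P$ and put $w^2=r_K(\hat\theta,P)$. Since $V_P\le1$, we may assume $w\le1$. Take $\phi=\phi_t$ with $|t-\theta(P)|\le1/n$. If $Q\in\cN_K(P)$ and $|d(Q)|\le M$, truncation only moves the statistic closer to $d(Q)$. So \eqref{eq:lin} gives
\begin{equation}\label{eq:mse}
\E_Q\{U_t-d(Q)\}^2\le(w+\beta)^2\le4 .
\end{equation}
Let $F(g,d)=2Mg-M-d-\beta d^2/2$, so that $\Psi(Q)=\E_QU_t-d(Q)-\beta d(Q)^2/2$. Then $\Psi(P)\ge-2$ by \eqref{eq:mse}. If $|d(Q)|>M$, then $\Psi(Q)\le2|d(Q)|-4|d(Q)|<-2$.

Hence $\Psi(Q)\ge\Psi(P)$ forces $|d(Q)|\le M$. Then \eqref{eq:mse} gives $\Psi(Q)\le2-\beta d(Q)^2/2$, and therefore $|\beta d(Q)|\le\sqrt{8\beta}=\kappa\eps/2$. It follows that $F$ is a potential, with $\lambda_Q=\{1+\beta d(Q)\}/(2M)$.

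Let $f$ and $Q$ be given by Proposition~\ref{prop:walk}, and write $W=W_Q(f)$. The Cauchy--Schwarz inequality and \eqref{eq:mse} give $2M\cov_Q(\phi,S_f)\le(w+\beta)\sqrt W$. Multiplying \eqref{eq:stop} by $2M$ yields
\[
(1-\kappa\eps/2)W\le(w+\beta)\sqrt W+\eps\le\tfrac12(w+\beta)^2+\tfrac12W+\eps .
\]
Since $W\le2/\kappa$, we get $W\le w^2+5\eps$. Lemma~\ref{lem:select} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ci}]
Let $\beta=\alpha\eps^2/10$, $H=(\kappa\beta)^{-C}$ and $z=z_{1-\alpha}$. The learner uses $\phi_t=1\{L>t\}$ for $t\in n^{-1}\mathbb Z\cap[-1,1]$.

Increasing $w$ preserves \eqref{eq:power}, and $V_P\le1$, so we may assume $\eps\le w^2\le1$. Then \eqref{eq:power} implies $\delta\le z+\Phi^{-1}(1-\eps)\le\sqrt n$. Take $\phi=\phi_t$, where $t$ is the largest grid point not exceeding $\theta(P)-\delta/\sqrt n$. Then $g(P)\ge\Phi(\delta/w-z)+\eps$. Moreover, for $Q\in\cN_K(P)$, \eqref{eq:lin} and validity give
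\begin{equation}\label{eq:null}
d(Q)+\delta+\beta\le0\quad\Longrightarrow\quad\theta(Q)\le t\quad\Longrightarrow\quad g(Q)\le\alpha .
\end{equation}
Let $\psi(x)=x+\beta$ for $x\ge0$ and $\psi(x)=(x+2\beta)_+^2/(4\beta)$ for $x<0$. This function is nonnegative and has a Lipschitz derivative. Put $\tilde g=\beta+(1-2\beta)g$ and
\[
F(g,d)=\Phi^{-1}(\tilde g)-\psi(d+\delta+\beta)/w .
\]
Since $|\tilde g-g|\le\beta$ and $(\Phi^{-1})'\ge2$,
\[
\Psi(P)\ge-z+2(\eps-\beta)-2\beta/\sqrt\eps>-z+\eps .
\]
In the case \eqref{eq:null}, on the other hand, $\Psi(Q)\le\Phi^{-1}(\alpha+\beta)\le-z+4\beta/\alpha<\Psi(P)$.

Hence $\Psi(Q)\ge\Psi(P)$ forces $d(Q)+\delta+\beta>0$. At such $Q$,
\[
\partial_1F=\frac{1-2\beta}{I(\tilde g)},\qquad-\partial_2F=\frac1w,\qquad\Psi(Q)-\Psi(P)\le\Phi^{-1}(1-\beta)+z .
\]
Because $I(\tilde g)\ge\beta/2$, the function $F$ is a potential for our choice of $H$.

Let $f$ and $Q$ be given by Proposition~\ref{prop:walk}, and write $W=W_Q(f)$. Multiply \eqref{eq:stop} by $1-2\beta$ and apply Lemma~\ref{lem:np} to $\beta+(1-2\beta)\phi$. This gives
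\[
I(\tilde g)\,W/w\le I(\tilde g)\sqrt W+1/(\kappa\sqrt n)+1/H .
\]
Thus $W\le w\sqrt W+\eps\le(w^2+W)/2+\eps$, that is, $W\le w^2+2\eps$. Lemma~\ref{lem:select} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ee}]
Compute $\hat s$ from $n$ additional labeled points, and run the learner with $s=\hat s$. For $Q\in\cN_K(P)$ we have $\sqrt n\,|(Q-P)(\hat s-s_P)|\le K\,P|\hat s-s_P|$. So \eqref{eq:lin} holds with probability tending to one, uniformly over $\cP_n$, and the two preceding proofs apply conditionally on $\hat s$. Replacing $\hat s$ by $s_P$ changes $V_P(\mu)$ by at most $2P|\hat s-s_P|$, for every $\mu$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:split} and Corollary~\ref{cor:minimax}]
The training set contains at most a fraction $2a$ of each sample. Let $Q\in\cN_B(P)$. Given the training set, the estimator is unbiased under $Q$. By \eqref{eq:W} and \eqref{eq:Wcomp}, its normalized variance is at most
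\[
(1-2a)^{-1}W_Q(\eta\hat\mu)\le(1-2a)^{-1}(1+B/\sqrt n)\,V_P(\hat\mu).
\]
The $\chi^2$ divergence between the laws of the training set under $Q$ and under $P$ is at most $e^{4aB^2}-1$. Since $V_P\le1$, it follows that $\E_QV_P(\hat\mu)\le\E_PV_P(\hat\mu)+CB\sqrt a$. This proves the proposition. The corollary follows from the proposition, Theorem~\ref{thm:est}, identity \eqref{eq:V} and $r_K\le r_B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
(a) Fix $J$ with $1-1/J>a$, and split each sample into $J$ nearly equal folds. In \eqref{eq:ppi}, use on fold $j$ a predictor $\hat\mu_j$ trained on the other folds. Let $Q\in\cN_B(P)$.

Given the other folds, the contribution of fold $j$ to $\hat\theta-\hat\theta_{m_P}$ has mean $O(1/n)$ and variance $O(\|\hat\mu_j-m_P\|_Q^2/n)$. The likelihood ratio of the data has second moment at most $e^{2B^2}$. So, for large $n$,
\[
\E_Q\|\hat\mu_j-m_P\|_Q^2\le2e^{B^2}\big(\E_P\|\hat\mu_j-m_P\|_P^2\big)^{1/2}\to0
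\]
uniformly. Finally, $\hat\theta_{m_P}$ has normalized risk $W_Q(\eta m_P)\le(1+B/\sqrt n)V_P^*$.

(b) We may assume that $\hat\theta_n$ is nonrandomized, symmetric within each sample and $[0,1]$-valued. Put
\[
U_n=\sqrt n\{\hat\theta_n-\theta(P)\},\qquad S_n=S_{\eta m_P}-\sqrt n\,\theta(P).
\]
We first show, by the classical argument of \citet{hajek}, that
\begin{equation}\label{eq:al}
\sup_{P\in\cP_n}\E_P(U_n-S_n)^2\to0 .
\end{equation}
Take any sequence $P=P_n\in\cP_n$. Passing to a subsequence, assume that $V_P^*\to V$ and that $(U_n,S_n)$ converges in law to $(U,S)$. We have $\limsup\E_PU_n^2\le V$ and $\E_PS_n^2=V_P^*$, so the case $V=0$ is immediate. Otherwise $S\sim N(0,V)$.

Define $dQ_t/dP=1+th/\sqrt n$ with $h=s-\eta m_P-(1-\eta)\theta(P)$. Then $Q_t\in\cN_{|t|}(P)$ and $\sqrt n\{\theta(Q_t)-\theta(P)\}=tV_P^*$. The scores of the $n+N$ observations are uniformly $O(n^{-1/2})$ and sum to $S_n$. Hence the log-likelihood ratio is $tS_n-t^2V/2+o_p(1)$. Efficiency and Fatou's lemma give
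\[
\E\{(U-tV)^2e^{tS-t^2V/2}\}\le V\qquad\text{for all }t .
\]
So $U$ is a randomized estimator of the mean of $S\sim N(tV,V)$ whose risk is nowhere larger than that of $S$. The estimator $S$ is admissible \citep{hl}. By strict convexity of the loss, $(U+S)/2$ would dominate it unless $U=S$ almost surely. Thus $U=S$. Since $U_n$ is bounded in $L_2$ and $S_n$ in $L_4$, we have $\E_P(U_nS_n)\to V$. Expanding the square proves \eqref{eq:al}.

Now fix $1<a'<a$. Compute $\hat\phi$ in \eqref{eq:sub} for $\phi=\sqrt n\,\hat\theta_n$, with $n'=\lceil a'n\rceil$ and $N'=\lceil a'N\rceil$. The map $\phi\mapsto\hat\phi-P\hat\phi$ is linear, and it sends $S_n$ to $s-\eta m_P$ plus a constant. Let $e_n$ be the image of $U_n-S_n$. Lemma~\ref{lem:sub} with $\rho=1/a'$, together with \eqref{eq:bessel} and \eqref{eq:al}, gives $\E_P\|e_n\|_P^2\to0$ uniformly. Define
\[
\tilde\mu(x)=\frac1\eta\int(s-\hat\phi)(x,y)\,\nu(dy\mid x)=m_P(x)-\frac1\eta\int e_n(x,y)\,\nu(dy\mid x)+\text{constant}.
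\]
By Assumption~\ref{as:noise}, $\var_P(\tilde\mu-m_P)\le\|e_n\|_P^2/(\kappa\eta^2)$, and $\eta\ge\kappa/2$. Add to $\tilde\mu$ the average of $s-\tilde\mu$ over the remaining $\lceil an\rceil-n'\to\infty$ labeled points, and project onto $[0,1]$. This $a$-learner is uniformly consistent.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sparse}]
The class has an $L_2$ net of radius $\delta$ and log-cardinality at most $D+k\log(3/\delta)$. If $D/n\to0$, least squares over such a net, with $\delta\to0$ slowly, gives $\cR_{1/2}\to0$. Theorem~\ref{thm:sharp}(a) then applies.

For the lower bounds, let $\bm b=t\sigma$, where $t\in(0,1]$ and $\sigma$ is uniform on the $k$-sparse vectors with nonzero entries $\pm k^{-1/2}$. The Gaussian orthant formula gives
\[
\cov(m_{t\sigma},m_{t\sigma'})=\frac1{8\pi}\arcsin\frac{t^2\sigma^\top\sigma'}{1+t^2}.
\]
In particular, $\var(m_\sigma)=1/48$. Let $e_\sigma$ be $m_{t\sigma}$ centered and scaled to unit norm. Convexity of $\arcsin$ on $[0,1]$ gives $|\langle e_\sigma,e_{\sigma'}\rangle|\le|\sigma^\top\sigma'|$.

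Below, $c_y$ and $C_y$ are positive constants depending only on $y\in(0,1)$. For independent $\sigma$ and $\sigma'$, Hoeffding's inequality gives $\Pr(|\sigma^\top\sigma'|>y)\le2e^{-ky^2/2}$. If $p/k\ge(e/y)^2$, counting common support points bounds the same probability by $\{ek/(yp)\}^{yk}\le e^{-yD/3}$. In all cases it is at most $2e^{-c_yD}$.

For a unit vector $e$ in $L_2(P_X)$, let $\mathcal A=\{\sigma:\langle e,e_\sigma\rangle>y\}$. If $\mathcal A$ is nonempty, then
\[
y^2\le\|\E(e_\sigma\mid\mathcal A)\|^2\le y^2/2+\Pr(|\sigma^\top\sigma'|>y^2/2)/\Pr(\mathcal A)^2 .
\]
So $\Pr(\mathcal A)\le C_ye^{-c_yD}$, and the same holds for $-e$.

The mutual information between $\sigma$ and the data of an $a$-learner is at most $C\lceil an\rceil t^2$, by comparison with $\bm b=0$. Let $\hat e$ be $\hat\mu$ centered and scaled to unit norm, chosen arbitrarily if $\hat\mu$ is constant. Fano's inequality bounds $\Pr(|\langle\hat e,e_\sigma\rangle|>y)$ by $(C\lceil an\rceil t^2+1)/(c_yD-C_y)$ when $D$ is large. Since $\|\hat\mu-m_{t\sigma}\|^2\ge\var(m_{t\sigma})(1-\langle\hat e,e_\sigma\rangle^2)$, we obtain
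\[
\E\|\hat\mu-m_{t\sigma}\|^2\ge\var(m_{t\sigma})\Big(1-y^2-\frac{C\lceil an\rceil t^2+1}{c_yD-C_y}\Big).
\]
If $D/n$ is bounded away from zero along a subsequence, take $a=2$, $y=1/2$ and $t$ a small constant. Then $\cR_2\not\to0$, and Theorem~\ref{thm:sharp}(b) rules out efficient estimation.

If $D/n\to\infty$, take $t=1$, $a=K$ and $y$ arbitrarily small. Every $K$-learner then has $\E_PV_P(\hat\mu)\ge1/4-o(1)$ for some $P$ with $\|\bm b\|_2=1$. Theorem~\ref{thm:est} gives the lower bound in (b), and the sample mean attains it.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:noise}]
Let $M=\lfloor n/(32\kappa)\rfloor$, let $X$ be uniform on $\{1,\dots,M\}\times\{0,1\}$, and let $s(Z)=Y$. For $x=(j,l)$, write $\bar x=(j,1-l)$. For $\omega\in\{0,1\}^M$, let $m_P(j,l)=\kappa$ if $l=\omega_j$, and $m_P(j,l)=1-\kappa$ otherwise. Consider
\[
\hat\theta=\frac12+\frac1{n(n-1)}\sum_{i\ne i'}h(Z_i,Z_{i'}),\qquad h(z,z')=M\,1\{x'=\bar x\}(y+y'-1).
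\]
This estimator is unbiased whenever $X$ is uniform. On $\cN_B(P)$ its bias is $O(B/\sqrt N)=o(n^{-1/2})$.

Uniformly on $\cN_B(P)$, we have $\E_Qh(z,Z')=\{y-m_P(x)\}/2+o(1)$ and $\E_Qh^2\le\{1+o(1)\}M\kappa$. Hoeffding's variance formula gives
\[
r_B(\hat\theta,P)\le\kappa+2\kappa M/n+o(1)\le3/32+o(1).
\]
Now draw $\omega$ uniformly and let $a=(128\kappa)^{-1}$. With probability at least $1-\lceil an\rceil/M=3/4-o(1)$, a new point belongs to a pair $j$ in which the learner has seen no label. Its label is then a fair coin, given the data and the point. Since $\eta\to1$, the average of $\E_PV_P(\hat\mu)$ over $\omega$ is at least $3/16-o(1)$.
\end{proof}

\end{document}
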